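# Hajós' conjecture for graphs of treewidth six and for toroidal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hajós conjectured that every simple graph on $n$ vertices with all degrees even decomposes into at most $(n-1)/2$ cycles. Fuchs, Gellert and Heinrich proved this for pathwidth at most 6. We prove it for treewidth at most 6, and for all graphs embeddable in the torus.

## 1. Introduction

Graphs are simple and nonempty unless stated otherwise. A graph is *even* if all its degrees are even. For an even graph $G$, let $\operatorname{cd}(G)$ be the least number of cycles partitioning $E(G)$. Hajós' conjecture (see [12]) says that $\operatorname{cd}(G)\le(|G|-1)/2$.

The conjecture is known for:

- maximum degree at most 4 (Granville and Moisiadis [7]);
- planar graphs (Seyffarth [14]);
- projective-planar graphs and $K_6^-$-minor-free graphs (Fan and Xu [5]);
- at most 12 vertices, by computer (Heinrich, Natale and Streicher [8]);
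- pathwidth at most 6 (Fuchs, Gellert and Heinrich [6]).

Treewidth at most 3 is treated in [3], and treewidth at most 5 follows from the reduction theorem of [5]. For toroidal graphs the best previous bound is $(n+3)/2$, due to Xu and Wang [16]. For general graphs, $\operatorname{cd}(G)=O(n)$ was proved recently [9, 13], but the exact conjecture remains open.

Both treewidth 6 and the torus are left open in [6]. We settle both.

**Theorem A.** *Every even graph $G$ of treewidth at most 6 satisfies $\operatorname{cd}(G)\le(|G|-1)/2$.*

**Theorem B.** *Every even graph $G$ embeddable in the torus satisfies $\operatorname{cd}(G)\le(|G|-1)/2$.*

Theorem A strictly extends the main theorem of [6]. Both bounds are attained by connected graphs whose blocks are triangles. Taking every cycle twice gives Bondy's small cycle double cover conjecture for the even graphs in both classes. The proofs use no computer search, and in particular do not use [8].

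From [6] we take the strategy of deleting two vertices of degree 6 and rerouting cycles through them. Lemma 2 adapts Lovász's exchange argument [12]. Section 4 uses Pósa–Thomason rotations of an optimal "lollipop", as in [4].

We write paths as vertex sequences and cycles as sequences in parentheses. Adjacency is denoted by $\sim$.

## 2. Tools

We use the following theorem of Fan and Xu [5, Theorem 1.1], also stated in [11]. For a loopless multigraph $H$, let $\mu(H)$ be the number of edges that must be deleted to make it simple. A *reduction* of $H$ is obtained by a sequence of these operations:

- delete the edges of a cycle;
- delete an isolated vertex;
- suppress a vertex of degree 2 with distinct neighbours;
- delete a vertex of degree 4 with distinct neighbours $a,b,c,d$, where $a\sim b$ and $c\not\sim d$, and add new edges $ab$ and $cd$.

**Theorem (Fan–Xu).** *An even multigraph $H$ with $\operatorname{cd}(H)>(|H|+\mu(H)-1)/2$ has a reduction that satisfies the same inequality and in which $\mu$ plus the number of vertices of degree less than 6 is at most 1.*

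The classes in Theorems A and B are closed under minors and under adding a vertex adjacent to the two ends of an edge. A *minimal counterexample* in a class has the fewest vertices and, subject to that, the fewest edges. It is 2-connected, because blocks of even graphs are even.

**Lemma 1.** *If either class contains a counterexample, it contains a minimal one with at most one vertex of degree less than 6. Moreover, if an even graph $R$ has $k$ components and at most one vertex of degree greater than 4, then*
$$\operatorname{cd}(R)\le(|R|-k)/2.\tag{1}$$

*Proof.* Apply the Fan–Xu theorem to a minimal counterexample, and subdivide the surplus parallel edge if there is one. No operation increases $|V|+\mu$ or $|E|+\mu$, and each replaces the underlying simple graph by a minor. So we obtain a minimal counterexample as required.

No operation increases a degree. A connected counterexample to (1) would therefore give, in the same way, a simple counterexample on at most two vertices, which is impossible. Now sum over components. ∎

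**Lemma 2.** *Let $x,y$ be nonadjacent neighbours of $u$ in an even graph $G$. If $x$ is adjacent to every vertex of $N(u)\setminus\{x,y\}$, then $\operatorname{cd}(G)\le\operatorname{cd}(G-ux-uy+xy)$.*

*Proof.* Take a cycle decomposition of $G-ux-uy+xy$. For $a\in N_G(u)\setminus\{x\}$, traverse the cycle containing $xa$, starting from $x$ along $xa$. If this cycle contains $u$, let $\varphi(a)$ be the vertex just before $u$. Then $\varphi(a)\in N_G(u)\setminus\{x,y\}$.

The partial map $\varphi$ is injective, since the edge $\varphi(a)u$ determines the cycle and the direction. Hence the sequence $a_0=y$, $a_{i+1}=\varphi(a_i)$ has distinct terms. It ends at some $a_k$ for which the cycle containing $xa_k$ avoids $u$.

For each $i<k$, replace the segment $xa_i\cdots a_{i+1}u$ by $xa_{i+1}\cdots a_iu$, reversing its interior. These replacements act on distinct $x$–$u$ segments and preserve their vertex sets, so cycles remain cycles. Finally, replace $xa_k$ by $xua_k$. The net effect is to remove $xy$ and add $ux$ and $uy$. ∎

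Suppose $u$ has exactly four neighbours $x,y,d,e$, where $xy,de$ are non-edges and $xd,xe$ are edges. The *step* $[xy,de]$ at $u$ deletes $u$ and adds $xy$ and $de$. By Lemma 2, a step does not decrease $\operatorname{cd}$.

**Lemma 3.** *Let $P$ be a $u$–$v$ path and let $a,b,c$ be common neighbours of $u$ and $v$. If $P$ uses none of the six edges between $\{u,v\}$ and $\{a,b,c\}$, then $P$ and these six edges decompose into two cycles.*

*Proof.* If $P$ avoids, say, $a$, take $P\cup uav$ and $(u,b,v,c)$. Otherwise let $a,b,c$ occur on $P$ in this order. Take $(uPa,\,v,\,cPb)$ and $(u,\,aPb,\,vPc)$. ∎

**Lemma 4.** *Let $u,v$ be nonadjacent vertices of an even graph $G$ with $N(u)=A\cup\{p\}$ and $N(v)=A\cup\{r\}$, where $|A|=5$ and $p,r\notin A$. We allow $p=r$. Suppose $a,b\in A$ are distinct, $pa,ab,br$ are non-edges, and $a$ or $b$ has a neighbour in $A\cup\{p,r\}$. Then*
$$\operatorname{cd}(G)\le\operatorname{cd}(G-u-v+pa+ab+br)+1.$$

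*Proof.* Write $A=\{a,b,c,d,e\}$ and take a decomposition of the smaller graph.

Suppose one of the three new edges lies on a cycle containing neither of the others. According as this edge is $pa$, $ab$ or $br$, replace the three edges by
$$puva,\ aub,\ bvr;\qquad pua,\ avub,\ bvr;\qquad\text{or}\qquad pua,\ avb,\ buvr.$$
Here $uv$ is an auxiliary edge. Delete it from its cycle and apply Lemma 3 with $c,d,e$.

Otherwise one cycle $Z_0$ contains $pabr$. By symmetry, $a$ has a neighbour $y\in\{c,d,e,r\}$ in $G$. The edge $ay$ lies on a cycle $Z\ne Z_0$.

If $y=r$, replace $pabr$ by $pubvar$. Then apply Lemma 3, with $c,d,e$, to the path formed by $ua$, $Z-ar$ and $rv$.

So assume $y=e$, and replace $pabr$ by $pubvr$. If $Z$ avoids one of $c,d$, say $c$, replace $ae$ by $aucve$ and add $(a,e,u,d,v)$. Otherwise we may assume that the path $P=Z-ae$ visits $a,c,d,e$ in this order. Replace $Z$ by $(u,\,aPc,\,v,\,ePd)$ and $(u,\,cPd,\,v,a,e)$. ∎

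Given a cycle decomposition and a triangle $\Delta$ of the graph, call a cycle of the decomposition *heavy* if it contains exactly two edges of $\Delta$. There is at most one heavy cycle.

**Lemma 5.** *Let $f,g$ be edges outside $\Delta$, not both on a heavy cycle. The vertices of $\Delta$ can be named $x,y,z$ so that $xy$ and $f$ lie on different cycles, and so do $yz$ and $g$.*

*Proof.* This is clear if $\Delta$ belongs to the decomposition. Otherwise assume by symmetry that $f$ is not on a heavy cycle. Choose an edge of $\Delta$ off the cycle of $f$, taking it from the heavy cycle if there is one. The other two edges of $\Delta$ lie on different cycles, so one of them is off the cycle of $g$. ∎

## 3. Proof of Theorem A

### 3.1. The local structure

Let $G$ be a minimal counterexample as in Lemma 1, with $n$ vertices. Take a chordal supergraph $G^+$ with clique number at most 7. Choose a perfect elimination ordering of $G^+$ in which the vertex of $G$-degree less than 6, if there is one, comes last.

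Let $w$ be the first vertex that has an earlier neighbour in $G$. Let $U$ be the set of these earlier neighbours, and let $K$ be the set of later neighbours of $w$ in $G^+$. Put
$$B=K\cup\{w\},\qquad W=N_G(w)\cap K,\qquad t=|U|.$$
Then $B$ is a clique of $G^+$ and $|B|\le7$.

The vertices before $w$ are independent in $G$. So each $u\in U$ has degree exactly 6, and $w\in N(u)\subseteq B$. In particular $w$ is not last, so $t+|W|=\deg w$ is even and at least 6.

Treewidth stays at most 6 if we add edges inside $B$, or replace the neighbourhood of a vertex of $U$ by another subset of $B$ of size at most 6. Lemma 2 and minimality therefore give:

**(S)** For $u\in U$, no vertex of $N(u)$ has exactly one non-neighbour among the other vertices of $N(u)$.

We also reach a contradiction whenever $\operatorname{cd}(G)\le\operatorname{cd}(G')+1$ for an even graph $G'$ obtained by deleting two vertices, deleting edges, and adding edges inside $B$.

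We often show this by a *certificate* for two vertices $u,v$. It consists of a cycle $C$, a step at $u$ in $G-E(C)$, and then a step at $v$. When checking a certificate, note that the edges of $C$ have become non-edges, and that the edges added by the first step are present for the second.

### 3.2. Equal neighbourhoods

The cases of the next claim in which the common neighbourhood spans an edge are due to [6]. We include a short proof of them.

**Claim 1.** *We have $t\ge2$. If two vertices of $U$ have the same neighbourhood, that neighbourhood is independent.*

*Proof.* Suppose $U=\{u\}$. Then $|W|=5$, and (S) gives $N(u)=W\cup\{w\}$. Put $v=w$ and $N_0=W$, and subdivide $uv$ by a vertex $s$. This does not change $\operatorname{cd}$, and $u,v$ now have the same six neighbours. We never add an edge at $s$, so $s$ can be discarded once $u,v$ are deleted.

If instead the second assertion fails for $u,v\in U$, put $N_0=N(u)=N(v)$.

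In both situations, let $M_0$ be the complement of $G[N_0]$. By (S), it has no vertex of degree 1.

*Case 1: $G[N_0]$ has an edge and an independent triple.* Some independent triple contains a non-isolated vertex of $G[N_0]$. Lemma 4 applies with $p=r$.

*Case 2: $M_0$ is triangle-free.* If $M_0$ is not bipartite, it has an induced 5-cycle. This case and the case $M_0=K_{2,4}$ have the following certificates, with the neighbours of $u$ numbered $1,\dots,6$.

| $M_0$ | $C$ | at $u$ | at $v$ |
|---|---|---|---|
| has induced cycle $(1,2,3,4,5)$ | $(u,5,3,1,v,6)$ | $[43,12]$ | $[45,23]$ |
| $K_{2,4}$ with small side $\{5,6\}$ | $(u,4,1,2,v,5,6)$ | $[35,12]$ | $[36,14]$ |

Otherwise, since no degree is 1, $M_0$ has a bipartition with sides of sizes $3$ and $|N_0|-3$. The first side is a triangle $\Delta$ of $G$. Take an optimal decomposition of $G-u-v$.

Suppose the second side is a triangle $def$. Name it so that $de$ is not on a heavy cycle. By Lemma 5, we can name $\Delta=xyz$ and replace $xy,de,yz,ef$ by $xuy,due,yvz,evf$. The remaining edges form $(u,z,y,x,v,d,e,f)$.

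Suppose the second side is an edge $de$, lying on the cycle $Z$.

- If $Z$ is not heavy, name $\Delta=xyz$ with $xy,yz\notin Z$. Replace $xy,yz,de$ by $xuy,yvz,dusve$, and add $(u,z,y,x,v,d,e)$.
- If $Z$ is heavy, name $\Delta$ with $xy\in Z$ and $yz\notin Z$. We may assume that $Z-xy-de$ consists of an $x$–$d$ path $P$ and a $y$–$e$ path $Q$. Replace $Z$ by $(u,\,xPd,\,v,\,yQe)$, replace $yz$ by $yusvz$, and add $(u,z,y,x,v,e,d)$.

*Case 3: $t=1$ and $N_0=\{a,b,c,d,e\}$ is independent.* Let $G_0=G-u-v$, without $s$. If $G_0$ has at least five components, minimality gives $\operatorname{cd}(G)\le(n-7)/2+3$, a contradiction. So we may assume that $G_0$ has a $d$–$e$ path $R$ avoiding $a,b,c$. Take an optimal decomposition of
$$G'=G_0-E(R)+de+ab+bc+ca.$$

If $(a,b,c)$ is one of its cycles, discard it and replace $de$ by $dusve$. Then add $R\cup euavd$ and $(u,b,v,c)$.

Suppose we can name $a,b,c$ so that the cycle through $ab$ contains no other new edge, and $bc,de$ lie on different cycles. Replace $ab,bc,ca,de$ by $ausvb,buc,cva,due$, and add $R\cup evd$.

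In the remaining case, after renaming, one cycle contains $bca$, another contains $ab$, and one of these two contains $de$. Delete the four new edges. Up to exchanging $d$ and $e$, one of the two cycles leaves disjoint paths $aPd$ and $bQe$, and the other leaves an $a$–$b$ path $P'$. Replace the two cycles by
$$(u,\,aPd,\,v,\,bQe),\qquad P'\cup busva,\qquad R\cup ducve.$$

Each construction increases the number of cycles by one, a contradiction. ∎

**Claim 2.** *The vertices of $U$ have distinct neighbourhoods, and $G[B]$ has an edge.*

*Proof.* It suffices to find two edge-disjoint cycles, each through $u_1,\dots,u_4\in U$, such that the remaining pairs of neighbours of the $u_i$ are four distinct non-edges. Deleting the cycles and suppressing the $u_i$ then gives $\operatorname{cd}(G)\le2+(n-5)/2$.

If all four vertices have the same independent neighbourhood $\{x_1,x_2,x_3,x_4,y,z\}$, use
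$$(u_1,y,u_2,z,u_3,x_2,u_4,x_3),\qquad(u_1,x_4,u_2,x_1,u_3,y,u_4,z).$$
The remaining pairs are $x_1x_2,x_2x_3,x_3x_4,x_4x_1$.

For a second construction, let $|B|=7$, and let $m_i$ be the vertex of $K$ not adjacent to $u_i$. Suppose $K$ is labelled $\{x_{jk}:1\le j<k\le4\}$ so that the label of $m_i$ does not contain $i$. Use
$$(u_1,w,u_2,x_{23},u_3,x_{34},u_4,x_{14}),\qquad(u_1,x_{12},u_2,x_{24},u_4,w,u_3,x_{13}).$$
The remaining pair at $u_i$ is $\{x_{jk}:i\notin\{j,k\}\}\setminus\{m_i\}$. These four pairs are distinct.

Now suppose $N(u_1)=N(u_2)=N$. By Claim 1, $N$ is independent, so $|W|\le1$ and $t\ge5$. If two more vertices of $U$ have neighbourhood $N$, the first construction applies. Otherwise choose $u_3,u_4$ with neighbourhoods different from $N$. Label $m_1=m_2=x_{34}$, $m_3=x_{12}$ and $m_4\in\{x_{12},x_{13}\}$. All four remaining pairs avoid $x_{34}$, so they lie in $N$ and are non-edges.

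Finally, suppose the neighbourhoods are distinct and $G[B]$ is edgeless. Then $t\ge6$. Label $m_1,\dots,m_4$ as $x_{23},x_{34},x_{14},x_{12}$. ∎

### 3.3. Distinct neighbourhoods

Now $|B|=7$, and each vertex of $U$ misses exactly one vertex of $K$. Let $L\subseteq K$ be the set of missed vertices, so $|L|=t\ge2$. Let $M$ be the complement of $G[B]$.

Whenever distinct $p,r\in L$ are specified, put $A=B\setminus\{p,r\}$, and let $u,v\in U$ have neighbourhoods $A\cup\{p\}$ and $A\cup\{r\}$. We have three facts.

**(F1)** For $m\in L$, the graph $M-m$ has no vertex of degree 1.

**(F2)** If $pabr$ is a path in $M$ with $p,r\in L$, then $a$ and $b$ are isolated in $G[B]$.

**(F3)** No $m\in L\cap W$ is adjacent in $G$ to all of $W\setminus\{m\}$.

Fact (F1) is (S), and (F2) follows from Lemma 4. For (F3), apply Lemma 2 at $w$, with $x=m$ and with $y$ the vertex of $U$ that misses $m$.

**Claim 3.** *For distinct $p,r\in L$, no vertex of $A$ is isolated in $M$.*

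*Proof.* Suppose $x$ is, and write $A=\{x,a,b,c,d\}$.

Suppose first that some vertex of $A$ misses $p$ or $r$, say $d\not\sim r$. By (F1), $d$ also misses a vertex of $A$, say $a$. By (F2), $a\sim p$. The first row below applies. In the other two rows, $p$ and $r$ are adjacent to all of $A$.

| Case | $C$ | at $u$ | at $v$ |
|---|---|---|---|
| $d\not\sim r,\ d\not\sim a,\ a\sim p$ | $(u,b,x,c,v,a,p)$ | $[xc,ad]$ | $[xb,dr]$ |
| $p\sim r$ | $(u,b,x,c,v,d,p,r,a)$ | $[xc,pd]$ | $[xb,ar]$ |
| $a\not\sim d$ | $(u,b,x,c,v,d,r,a,p)$ | $[xc,ad]$ | $[xb,ar]$ |

The only remaining possibility is $E(M)=\{pr\}$. Then $t=2$ by (F1), and we may take $x=w$. Delete the edges of $(u,p,a,b,d,w,v,r,c)$ and perform $[wd,ab]$ at $u$. Now $N(w)=\{p,r,a,b,c,d\}$. Apply Lemma 2 at $w$ to the pair $b,d$, and then perform $[ap,cr]$ at $w$. This gives $\operatorname{cd}(G)\le1+\operatorname{cd}(G-u-w-vr)$, a contradiction. ∎

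**Claim 4.** *We have $t\ge3$.*

*Proof.* Suppose $L=\{p,r\}$. Then $|W|\in\{4,6\}$, and Claim 3 excludes 6. By (F1), neither $M$-neighbour of $w$ is $p$ or $r$. Write $A=\{w,a,b,c,d\}$ with $W=\{a,b,p,r\}$. We use these certificates.

| Case | $C$ | at $u$ | at $v$ |
|---|---|---|---|
| $b\not\sim p,\ b\not\sim c$ | $(u,a,w,r,v,d)$ | $[wc,bp]$ | $[wa,bc]$ |
| $(*),\ b\not\sim a,\ b\not\sim r$ | $(u,p,w,v,d)$ | $[wc,ab]$ | $[ac,br]$ |
| $(*),\ b\not\sim a,\ b\sim r$ | $(u,p,w,r,b,v,d)$ | $[wc,ab]$ | $[wr,ac]$ |
| $(*),\ b\sim a,\ b\sim r$ | $(u,p,a,b,r,w,v,d)$ | $[wc,ab]$ | $[ac,br]$ |

Here $(*)$ means $a\not\sim c$, $a\sim p$ and $a\sim r$.

By the first row and symmetry, each of $a,b$ is adjacent to both $p,r$ or to both $c,d$.

Suppose both are adjacent to $c$ and $d$. By Claim 3 and (F1), their $M$-neighbourhoods are $\{b,p,r\}$ and $\{a,p,r\}$. This contradicts (F2).

We may therefore assume $(*)$. The only case not in the table is $b\sim a$, $b\not\sim r$. Then $b$ is adjacent to $a,c,d,w$, so it has degree 1 in $M-p$, contrary to (F1). ∎

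Since $t\ge3$, Claim 3 shows that $M$ has no isolated vertex. By (F1), it follows that:

**(F4)** $M$ has minimum degree at least 2, and every $M$-neighbour of a vertex of $L$ has $M$-degree at least 3.

**Claim 5.** *No path with three edges in $M$ joins two vertices of $L$.*

*Proof.* Suppose $pabr$ is such a path. Let $Y$ be the set of non-isolated vertices of $G[B]$. By Claim 2, $|Y|\ge2$. By (F2), $a,b\notin Y$, and every vertex of $Y\setminus\{p,r\}$ is adjacent to both $p$ and $r$. Hence $p,r\in Y$.

Let $m\in L\setminus\{p,r\}$ and choose $b'\in\{a,b\}\setminus\{m\}$. By (F2), $mpb'r$ is not a path in $M$. So $m\sim p$, and $m\in Y$. For $y\in Y\setminus\{m\}$, choose $r'\in\{p,r\}\setminus\{y\}$. Again $myb'r'$ is not a path in $M$, so $m\sim y$.

Thus $L\subseteq Y$ and $t\le5$. Hence $W\neq\emptyset$ and $W\cup\{w\}\subseteq Y$. Now $m$ contradicts (F3). ∎

Fix three vertices $P=\{p,q,r\}\subseteq L$ and put $R=B\setminus P$, so $|R|=4$. In the next three paragraphs, adjacency refers to $M$.

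By (F4), every vertex of $P$ has a neighbour in $R$, and it has at least two unless it is adjacent to both other vertices of $P$. Any two vertices of $P$, say $q$ and $r$, together have at least two neighbours in $R$. Otherwise $P$ is a triangle and $q,r$ share a neighbour $s\in R$, and $pqsr$ contradicts Claim 5.

Let $S$ be the set of vertices of $R$ with a neighbour in $P$, so $|S|\ge2$. Suppose $s\in S$ has only one neighbour in $P$, say $p$. By (F4), $s$ has at least two neighbours among the three vertices of $R\setminus\{s\}$. One of them is adjacent to $q$ or $r$, contrary to Claim 5. So each vertex of $S$ has at least two neighbours in $P$.

Claim 5 now shows that $S$ is independent. The set $P$ is independent too. Indeed, if $pq$ were an edge, a neighbour $s\in S$ of $r$ would be adjacent to $p$ or $q$, giving a forbidden path.

Returning to $G$, both $P$ and $S$ are cliques, and $P$ is complete to $R\setminus S$. If $|S|$ is 2 or 4, then (F4) shows that $G$ has no edge between $P$ and $S$. With $R=\{a,b,c,d\}$, we have these certificates.

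| $S$ | $C$ | at $u$ | at $v$ |
|---|---|---|---|
| $\{a,b\}$ | $(u,b,a,v,d,p,r,c)$ | $[qa,pd]$ | $[qb,rc]$ |
| $\{a,b,c,d\}$ | $(u,d,a,c,v,q)$ | $[bp,ac]$ | $[br,ad]$ |

So $S$ is a triangle. Write $R\setminus S=\{d\}$ and take an optimal decomposition of $G-u-v-pr$. The edges $qp,qr,qd$ do not all lie on one cycle. By the symmetry of $p$ and $r$, assume that $qd,qr$ are not both on a cycle that is heavy for $S$.

By Lemma 5, we can name $S=\{x,y,z\}$ and replace $xy,qd,yz,qr$ by $xuy,qud,yvz,qvr$. The remaining edges form the single cycle $(u,z,y,x,v,d,q,r,p)$. This contradiction proves Theorem A. ∎

## 4. A saving in almost 4-regular graphs

For the torus we need to improve (1) slightly.

**Proposition 6.** *Let $H$ have $N\ge8$ vertices, all of degree 4 except possibly one of degree 6. Then $\operatorname{cd}(H)\le(N-2)/2$.*

*Proof.* Suppose not. By (1), $H$ is connected, $N$ is odd, and $\operatorname{cd}(H)=(N-1)/2$. Let $h$ be the vertex of degree 6, or any vertex if there is none.

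If $H$ contains a $K_5$, then this $K_5$ is unique and contains $h$. In that case let $H_0$ be $H$ without the other four vertices of the $K_5$. Otherwise let $H_0=H$. Then $H_0$ has no $K_5$, and all its vertices other than $h$ have degree 4 in $H_0$.

Among the longest paths in $H_0$ starting at $h$, choose one whose last vertex has a neighbour as early on the path as possible. Let $v_1\cdots v_k$ be the part from that neighbour to the end, and put $C=(v_1,\dots,v_k)$. If $h\in C$, then $h=v_1$.

Call a vertex of $C$ *full* if it is not $h$ and all its neighbours lie on $C$. By the choice of the path, every Hamilton path of $H[V(C)]$ starting at $v_1$ ends at a full vertex. Reversing a final segment gives:

**(R)** On any such Hamilton path, the successor of each neighbour of the last vertex is full.

Let $v_kv_i$ and $v_kv_j$ be the chords of $C$ at $v_k$, with $2\le i<j\le k-2$. By (R),
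$$v_2,\quad v_{i+1},\quad v_{j+1},\quad v_k\tag{2}$$
are four distinct full vertices.

Put $H'=H-E(C)$. Call a cycle of $H'$ *inner* if all its vertices lie on $C$. Its vertices other than $h$ are full and have degree 2 in $H'$. So an inner cycle belongs to every cycle decomposition of $H'$, and it is a component of $H'$ if it avoids $h$. An inner triangle $T$ divides $C-V(T)$ into three nonempty *arcs*.

**Step 1.** *Let $T$ be an inner triangle and $Z$ a disjoint inner cycle of length at most 4. Either $Z$ lies in one arc, or $Z$ has two vertices in each of two arcs and visits them in their cyclic order on $C$.*

Since $T$ or $Z$ avoids $h$, the graph $H'$ is disconnected. If $C\cup T\cup Z$ decomposed into two cycles, (1) would give $\operatorname{cd}(H)\le\operatorname{cd}(H')\le(N-2)/2$. We find such a decomposition in all other cases.

Choose $x,y\in Z$ in different arcs, and $a,b\in T$ with $x,a,y,b$ in cyclic order on $C$. Colour the four resulting segments of $C$ alternately red and blue. Suppose the interior of one $x$–$y$ path of $Z$ lies in the red segments, and the interior of the other lies in the blue segments. Colour the first path blue and the second red. The two $a$–$b$ paths of $T$ can always be coloured in this manner. Each colour then forms a cycle.

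The supposition always holds if $Z$ is a triangle. If $Z$ is a 4-cycle meeting all three arcs, take $x$ in the arc containing two of its vertices. The vertex in the arc containing neither $x$ nor $y$ can be put in a segment of either colour by the choice of $a,b$, so the supposition can be met.

Finally, let $Z$ be a 4-cycle meeting exactly two arcs, and orient $C$. It suffices to find an edge $xy$ of $Z$ joining the first $Z$-vertices of the two arcs, or joining the last ones. The other two vertices then lie in segments of one colour. Such an edge exists except in the stated configuration.

**Step 2.** *$C$ is not a Hamilton cycle of $H$.*

Otherwise $H'$ consists of at least $(N-3)/2$ inner cycles and has at most $N+1$ edges. So $N\in\{9,11\}$, and $H'$ is one of the following:

- three disjoint triangles;
- a triangle and a 4-cycle sharing $h$, and a disjoint triangle;
- two triangles sharing $h$, and two further disjoint triangles;
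- two triangles sharing $h$, and a disjoint 4-cycle $Z$.

In the first three cases, take a triangle component as $T$. By Step 1, the other cycles meet at most two of its arcs, a contradiction.

In the last case, $v_2$ and $v_k$ lie on $Z$, since they are joined to $h=v_1$ by edges of $C$. They lie in different arcs of each triangle. Let $y$ be the next vertex of $Z$ after $v_2$ on $C$. By Step 1, $v_2y\in E(Z)$ and neither triangle has a vertex between $v_2$ and $y$. So $v_2y$ is also an edge of $C$, a contradiction.

**Step 3: a score.** Call a full vertex *loose* if it lies on no inner cycle. Assign scores as follows:

- 1 for each loose vertex;
- $|Z|-2$ for each inner cycle $Z$ avoiding $h$;
- $|Z|-3$ for each inner cycle $Z$ through $h$;
- an extra 1 if two inner cycles pass through $h$.

*The total score $\sigma$ is at most 2.*

To see this, shorten every inner cycle of $H'$ to a triangle and suppress all loose vertices. The result is simple. Indeed, a maximal path of $H'$ with nonempty loose interior has two distinct ends on $C$. At least one end is neither $h$ nor full, so its other edge in $H'$ leaves $V(C)$. The replacement edge is therefore not parallel to another edge.

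Each inner cycle avoiding $h$ is a component, and two inner cycles through $h$ together form a component. By Step 2 there is a further component. So (1) gives $\operatorname{cd}(H)\le1+(N-1-\sigma)/2$, and $\sigma\le2$.

**Step 4.** *Neither $v_k$ nor $v_2$ lies on an inner triangle.*

By symmetry, suppose $T=(v_i,v_j,v_k)$ is inner. It scores 1, so every other inner cycle is a triangle or a 4-cycle through $h$. The vertices $v_1,v_{i+1},v_{j+1}$ lie in three different arcs.

By Step 1, no inner cycle contains both $v_{i+1}$ and $v_{j+1}$, and neither vertex lies on an inner triangle through $h$. Each therefore contributes at least 1 to $\sigma$, as a loose vertex or through its inner cycle. So $\sigma\ge3$, a contradiction.

**Step 5.** *The vertices in (2) are the only full vertices.*

An inner cycle containing $h,v_2,v_k$ has length at least 5, because $hv_2$ and $hv_k$ are then edges of $C$. By Steps 3 and 4, one of the following holds:

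- $v_2,v_k$ are both loose;
- one is loose and the other lies on an inner 4-cycle through $h$;
- both lie on an inner 5-cycle through $h$;
- both lie on an inner 4-cycle $Z$ avoiding $h$.

Each alternative already scores 2. Any further full vertices must lie on a single inner triangle $T$ through $h$, and this can happen only in the first or last alternative. So there are at most four full vertices unless both $Z$ and $T$ are present.

In that case $v_2,v_k$ lie in different arcs of $T$. By Step 1, $v_j$ and $v_k$ are the two vertices of $Z$ in the last arc. The full vertex $v_{j+1}$ lies between them, so it is on neither $Z$ nor $T$, a contradiction.

**Conclusion.** Apply (R) to $v_1v_kv_{k-1}\cdots v_2$. By Step 5, the chords at $v_2$ end at $v_{i+2}$ and $v_{j+2}$.

Apply (R) to $v_1\cdots v_jv_kv_{k-1}\cdots v_{j+1}$. The three neighbours of $v_{j+1}$ other than its predecessor must have successors $v_2,v_{i+1},v_k$. So $v_iv_{j+1}$ is a chord.

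Now $v_i$ has chords to $v_{j+1}$ and $v_k$, so it is full, and hence $i=2$. Thus $\{4,j+2\}=\{j+1,k\}$, which gives $k=5$. Since four vertices of $C$ are full, $V(C)$ induces a $K_5$ in $H_0$, a contradiction. ∎

## 5. Proof of Theorem B

We use three published results.

- **Thomas and Yu [15].** Every edge of a 5-connected toroidal graph lies on a Hamilton cycle.
- **Altshuler [1].** Every 6-regular triangulation of the torus is a quotient of the triangular lattice by a lattice of translations.
- **Bermond, Favaron and Mahéo [2].** Every connected 4-regular Cayley graph of a finite abelian group decomposes into two Hamilton cycles.

### 5.1. Near-triangulations

A toroidal graph on $n$ vertices has at most $3n$ edges. Suppose it is connected, has minimum degree at least 2, and has at least $3n-1$ edges. Then it is nonplanar, so its embedding is cellular. All faces are triangles, except possibly one bounded by a 4-cycle. Adding a diagonal to that face gives a loopless triangulation $J$ with at most one pair of parallel edges.

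For $S\subseteq V(J)$, a *region* of $J[S]$ is a component of its complement in the torus. A region is *occupied* if it contains vertices. These vertices then form one component $D$ of $J-S$.

Suppose an occupied region is an open disc with boundary walk of length $\ell$. Let $\tau$ be the number of its triangles with exactly two vertices in $D$. By Euler's formula the region has $2|D|+\ell-2$ triangles. Each meets $D$, and exactly $\ell$ have just one vertex in $D$. Counting incidences with $D$ gives
$$\ell=6+\tau+\sum_{x\in D}(\deg_Jx-6).\tag{3}$$
If $|D|\ge2$, every vertex of $D$ with a neighbour in $S$ lies on at least two of the $\tau$ triangles. In particular $\tau\ge2$.

**Lemma 7.** *A connected toroidal graph $G$ with minimum degree at least 5 and at most two vertices of degree 5 is 5-connected.*

*Proof.* Suppose $S$ is a minimal separating set with $|S|\le4$. Form $J$ as above so that $S$ still separates. This is possible: if one diagonal joins different components of $G-S$, then the other has both ends in $S$.

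Each vertex of $S$ has neighbours in two components of $J-S$, so it has degree at least 2 in $J[S]$. As there is at most one parallel pair, $J[S]$ is connected and has at most seven edges.

There are at least two occupied regions. Each contains at least two vertices, by the minimum degree condition. By (3), an occupied disc has boundary length at least 6, and two occupied discs have total boundary length at least 14.

If all regions are discs, then $J[S]$ must have four vertices, seven edges and only two regions. This contradicts Euler's formula.

Otherwise some region contains a noncontractible simple closed curve. Cutting along it and capping the holes embeds $J[S]$ in the sphere, with every other region as a face. So this plane multigraph has a face of length at least 6.

A face of a connected loopless plane multigraph with $k$ vertices and $b$ blocks has length at most $k+b-1$. Hence $J[S]$ has three blocks, each on two vertices. Its minimum degree forces at least two end blocks to be parallel pairs, a contradiction. ∎

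### 5.2. The minimal counterexample

Let $G$ be a minimal toroidal counterexample as in Lemma 1, with $n$ vertices. An even graph on at most eight vertices is not $K_8$, so it has treewidth at most 6. By Theorem A, $n\ge9$.

**The regular case.** Suppose all degrees are at least 6. Then $G$ is a 6-regular triangulation. By [1], it is a Cayley graph of an abelian group with connection set $\{\pm a,\pm b,\pm c\}$, where $a+b+c=0$ and any two of $a,b,c$ generate the group.

If all three have order 3, then $G=K_{3,3,3}$, which has treewidth 6. So assume $c$ has order at least 4. The $c$-edges form at most $\lfloor n/4\rfloor$ cycles, and by [2] the other edges form two cycles. Since $2+\lfloor n/4\rfloor\le(n-1)/2$ for $n\ge9$, this is a contradiction.

Thus $G$ has exactly one vertex $z$ of degree less than 6, and $\deg z\in\{2,4\}$.

**The neighbourhood of $z$ is not a $K_4$.** Suppose it is, and put $S=N(z)\cup\{z\}$. Form $J$ from $G$, choosing the diagonal, if one is needed, to avoid $z$.

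The graph $J[S]$ contains $K_5$, so all its regions are discs. Four of them are the triangles at $z$. By Euler's formula, the rest are one region of length 8 or two regions of total length 10. By (3), an occupied region has length at least 6. So all $n-5\ge4$ other vertices form the set $D$ of a single region with $\ell\le8$, and (3) gives $\tau=2$.

The two triangles counted by $\tau$ contain the same two vertices $x,y\in D$. If they share their edge $xy$, then $x,y$ have no other neighbours in $D$, contradicting $|D|\ge4$. Otherwise two parallel edges $xy$ bound a disc inside the region. This disc is an occupied region of $J[\{x,y\}]$ with $\ell=2$, contradicting (3).

**An auxiliary graph.** If $\deg z=2$, its neighbours $a,b$ are adjacent, since otherwise we could suppress $z$. Put $G^*=G-z$.

If $\deg z=4$, write $N(z)=\{a,b,c,d\}$ with $c\not\sim d$. Then also $a\not\sim b$, by the following argument from [7]. If $a\sim b$, the graph $G-zc-zd+cd$ is toroidal and has fewer edges. Take an optimal decomposition of it. By exchanging $azb$ with $ab$ if necessary, we may assume that the cycle through $cd$ avoids $z$. Replacing $cd$ by $czd$ then contradicts the choice of $G$. Put $G^*=G-z+ab$, which is a minor of $G$.

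In both cases $G^*$ is connected and toroidal. Two of its vertices have degree one less than in $G$, and all others keep their degrees. Hence
$$\sum_{x\ne z}\deg_Gx=2|E(G^*)|+2\le6(n-1)+2.$$
So all vertices of $G$ other than $z$ have degree 6, except possibly one of degree 8.

**Removing a Hamilton cycle.** By Lemma 7 and [15], $G^*$ has a Hamilton cycle through $ab$. Replacing $ab$ by $azb$ gives a Hamilton cycle $C$ of $G$.

Obtain $H$ from $G-E(C)$ by deleting $z$ and, when $\deg_Gz=4$, adding the edge $cd$. Then $H$ is simple and has $n-1\ge8$ vertices. All have degree 4, except possibly one of degree 6. By Proposition 6,
$$\operatorname{cd}(G)\le1+\operatorname{cd}(H)\le1+\frac{n-3}{2}=\frac{n-1}{2}.$$
This contradiction proves Theorem B. ∎

For the standard facts about surface embeddings used in this section, see [10].
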